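\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Sadowsky functional with topology and thickness]
{Stability of the Sadowsky functional under topological constraints and positive thickness}
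\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freddi, Hornung, Mora, and Paroni proved that the Kirchhoff energy of a clamped inextensible strip of width $\e$ $\Gamma$-converges to the extended Sadowsky functional. We show that the same functional is obtained when a closed strip is required to be embedded, with prescribed knot type and linking number, even though the limit may touch itself. We also remove the assumption of inextensibility. Starting from three-dimensional elasticity with thickness $h\ll\e$, we compute the $\Gamma$-limit under the same constraints in every regime of $\e^2/h$. For a naturally flat ribbon it is the Sadowsky functional if and only if $h\ll\e^2$.
\end{abstract}

\maketitle

\section{Introduction}

When a model for a thin elastic body is derived by $\Gamma$-convergence, each constraint on the body must be respected by the recovery sequence, and this may cost energy. A ribbon closed into a loop is subject to two constraints: its ends are glued, and its material cannot cross itself. The second one distinguishes a M\"obius band with one half-twist from a band with five, or from a knotted one. A separate issue is the choice of the starting model, since a real ribbon has a thickness and is never exactly inextensible.

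In this paper we strengthen the $\Gamma$-convergence theorem of Freddi, Hornung, Mora, and Paroni \cite[Theorem~2.4]{FHMP3} in both respects.

Let us recall their result. The Kirchhoff energy of a $W^{2,2}$-isometry $u$ of the strip $S_\e=(0,\ell)\times(-\e/2,\e/2)$ is $\e^{-1}\int_{S_\e}|\Pi_u|^2$, where $\Pi_u$ is the second fundamental form. As $\e\to0$, the strip reduces to a curve $y$ with an orthonormal frame $(d_1|d_2|d_3)$ such that
\begin{equation}\label{constr}
y'=d_1,\qquad d_1'\cdot d_2=0 .
\end{equation}
The energy $\Gamma$-converges to $\int_0^\ell\overline Q(d_1'\cdot d_3,d_2'\cdot d_3)\,dt$, where
\begin{equation}\label{barQ}
\overline Q(\mu,\tau)=\begin{cases}(\mu^2+\tau^2)^2/\mu^2&\text{if }|\mu|>|\tau|,\\ 4\tau^2&\text{if }|\mu|\le|\tau|\end{cases}
\end{equation}
is the convex envelope of the density proposed by Sadowsky \cite{Sad}. This was shown in \cite{FHMP1,FHMP2} for free ends and in \cite{FHMP3} for affine boundary conditions. Savar\'e \cite{Sav} has extended \cite{FHMP3} to anisotropic and frustrated ribbons with a curved reference configuration. All these results concern exact isometries, which are allowed to self-intersect.

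Two questions were left open. The first, raised in \cite{FHMP3} with reference to \cite{AA}, is to prescribe the linking number of the strip together with the boundary conditions. Such constraints have been studied for rods of fixed thickness, see \cite{GMSM}, but as the cross-section shrinks they lead to limits with self-contact. The second is to reach the Sadowsky functional from three-dimensional elasticity, when the thickness $h$ and the width $\e$ vanish together. The regime $h\gg\e^2$ was treated by Freddi, Mora, and Paroni \cite{FMP}. For frustrated ribbons Maor and Mora \cite{MM} studied this regime and the iterated limit $h\to0$, $\e\to0$; see also \cite{Sh}. They point out that the joint limit with $h\ll\e^2$ is open even for Euclidean ribbons. For $h\sim\e^2$ a model was derived formally by Audoly and Neukirch \cite{AN}.

Theorem~\ref{main} answers both questions. Let $\la=\lim\e^2/h\in[0,\infty]$, the inextensible strip being the case $h=0$. For any elastic anisotropy and any constant natural curvature, the clamped energies $\Gamma$-converge to an integral functional with a convex density $Q_\la$, and $Q_\infty$ is the Sadowsky density. For closed ribbons one may require in addition that the deformations be injective, with knot type and linking number in any given set. The density does not change, and the domain of the limit is the closure of the corresponding class of framed knots. Nothing is assumed about the self-contact of the limit. Proposition~\ref{sharp} shows that the range $h\ll\e^2$ for the Sadowsky functional is optimal. We do not treat curved reference midlines, and for $0<\la<\infty$ we describe $Q_\la$ by a cell formula, not in closed form.

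We now discuss the main difficulties. For the recovery sequence one must show that a frame which is a \emph{uniform} limit of framed knots of given types is also a \emph{strong} $W^{1,2}$ limit of such knots satisfying \eqref{constr} (Proposition~\ref{density}). The closest result is a recent theorem of Reiter and von der Mosel \cite{RM}, who identify the strong $W^{2,2}$ closure of a class of unframed knots with the regular $W^{2,2}$ part of its $C^1$ closure. Here the linking number must be preserved too and, above all, \eqref{constr} lets each strand bend only in the direction $d_3$. We first show that all topological information can be moved to finitely many points. Transversal crossings are then resolved by a blow-up and an induction on their multiplicity. At the remaining tangential contacts we use the fact that every pure braid can be formed by strands each of which stays in its own plane.

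For the lower bound we view a piece of ribbon of length comparable to $\e$ as a plate. It falls in the von K\'arm\'an range of the hierarchy of Friesecke, James, and M\"uller \cite{FJM06}, whose arguments we adapt. For $h\ll\e^2$ the constraint of zero Gaussian curvature appears on this scale, and averaging produces the convex envelope. The ruled surfaces in the recovery sequence and the idea of correcting the boundary conditions come from \cite{FHMP1,FHMP3,Ho}.\bigskip

\noindent{\bf Plan of the paper.} Section~\ref{setting} contains the setting and the main results, and Section~\ref{dens} the basic properties of $Q_\la$. Compactness and the liminf inequality are proved in Section~\ref{lower}. Section~\ref{approx} is devoted to the approximation by embedded frames, which is used in Section~\ref{recovery} to construct the recovery sequence. The last section proves optimality of the range $h\ll\e^2$.\bigskip

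\noindent{\bf Notation.} The canonical basis of $\R^3$ is $(e_1,e_2,e_3)$ and $x'=(x_1,x_2)$. Vectors in $\R^2$ and $2\times2$ matrices are extended by zeros when needed, and $G^\sharp$ is the upper left $2\times2$ block of a $3\times3$ matrix $G$. For $k\in\R^2$ we set $A_k=e_3\otimes k-k\otimes e_3$. Finally, $I=(0,\ell)$ and $\TT=\R/\ell\mathbb Z$.

\section{Setting of the problem and main results}\label{setting}

The width $\e$ ranges over a sequence tending to zero. For the thickness $h=h_\e$ we assume either that $h\equiv0$, in which case we put $\la=\infty$, or that
$$
h>0,\qquad h/\e\to0,\qquad \e^2/h\to\la\in[0,\infty].
$$
We fix a natural curvature $P\in\R^{2\times2}_{\sym}$ and boundary data $\bar y\in\R^3$, $\bar R\in SO(3)$ with $|\bar y|<\ell$.

If $h=0$, let $\Omega_\e=S_\e$ and let $Q$ be a positive definite quadratic form on $\R^{2\times2}_{\sym}$. For an isometry $u\in W^{2,2}(S_\e;\R^3)$ we write $n_u=\partial_1u\times\partial_2u$, $Du=(\nabla u\,|\,n_u)$, $\Pi_u=n_u\cdot\nabla^2u$, and
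$$
E_\e(u)=\frac1\e\int_{S_\e}Q(\Pi_u-P)\,dx .
$$
If $h>0$, let $\Omega_\e=S_\e\times(-h/2,h/2)$. For $u\in W^{1,2}(\Omega_\e;\R^3)$ we write $Du=\nabla u$ and
$$
E_\e(u)=\frac1{\e h^3}\int_{\Omega_\e}W\big(\nabla u\,(\Id+x_3P)\big)\,dx .
$$
Here $W:\R^{3\times3}\to[0,\infty]$ is Borel, frame indifferent, of class $C^2$ near $SO(3)$, and satisfies $W(\Id)=0$ and $W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. In this case we set
$$
Q_3(G)=D^2W(\Id)[G,G],\qquad Q(M)=\frac1{24}\min_{g\in\R^3}Q_3(M+g\otimes e_3).
$$
Since $Q_3$ depends only on $\sym G$, we have $Q_3(G)\ge24\,Q(\sym G^\sharp)$.

In both cases $\A_\e$ is the class of those $u$ for which, in the sense of traces,
\begin{equation}\label{bc}
u(x)=x\ \text{ for }x_1=0,\qquad u(x)=\bar y+\bar R(x-\ell e_1)\ \text{ for }x_1=\ell .
\end{equation}
If $h=0$ we also require $Du=\Id$ for $x_1=0$ and $Du=\bar R$ for $x_1=\ell$. The limit class $\A_0$ consists of the pairs $(y,R)\in W^{2,2}(I;\R^3)\times W^{1,2}(I;SO(3))$, $R=(d_1|d_2|d_3)$, that satisfy \eqref{constr} and
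$$
y(0)=0,\quad R(0)=\Id,\quad y(\ell)=\bar y,\quad R(\ell)=\bar R .
$$
It is nonempty by \cite[Proposition~2.2]{FHMP3}. We call $k=(\mu,\tau)=(d_1'\cdot d_3,d_2'\cdot d_3)$ the \emph{strain}, so that $R'=RA_k$. We write
$$
u_\e\to(y,R)\qquad\text{if}\qquad\fint_{\Omega_\e}|Du_\e(x)-R(x_1)|^2\,dx\to0 .
$$
For $h=0$ and bounded energies this is equivalent to the convergence used in \cite{FHMP3}, by \cite[Lemma~2.3]{FHMP3}.

\subsection{Closed ribbons}
The data are \emph{closed} if $\bar y=0$ and $\bar R=\mathrm{diag}(1,\sigma,\sigma)$ with $\sigma=\pm1$. The case $\sigma=-1$ is that of a M\"obius band. A map $u\in\A_\e$ then extends to all $x_1\in\R$ by
\begin{equation}\label{per}
u(\bar Rx+\ell e_1)=u(x),
\end{equation}
and descends to the quotient, which is an open band if $h=0$ and an open solid torus if $h>0$. We say that $u$ is \emph{embedded} if it is continuous and injective on the quotient. Its \emph{type} is the pair $(\mathcal K,N)$, where $\mathcal K$ is the oriented knot type of the centerline $t\mapsto u(te_1)$, and $N$ is the linking number of the centerline with the image of $\{|x_2|=s,\,x_3=0\}$, $0<s<\e/2$. All curves are oriented by increasing $x_1$. Thus $N$ counts half-twists and $(-1)^N=\sigma$.

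A \emph{framed curve} is a pair $(z,d)\in C^1(\TT;\R^3)\times C^0(\R;\R^3)$ with $d(t+\ell)=\sigma d(t)$ and $z'\times d\ne0$. If $z$ is injective, its type consists of its knot type and of its linking number with $z\pm sd$ for small $s>0$. Embedded framed curves form an open set in $C^1\times C^0$, on which the type is locally constant. If $u$ is embedded and is a $C^1$ immersion, it has the type of its centerline framed by $\partial_2u$.

Let $\T$ be any nonempty set of pairs $(\mathcal K,N)$ with $\mathcal K$ tame and $(-1)^N=\sigma$. Let $\CC$ be the set of framed curves that are $C^1\times C^0$ limits of embedded framed curves with type in $\T$. We define
\begin{align*}
\A_\e(\T)&=\{u\in\A_\e:\ u\text{ is embedded with type in }\T\},\\
\A_0(\T)&=\{(y,R)\in\A_0:\ (y,d_2)\in\CC\}.
\end{align*}
The class $\A_0(\T)$ is nonempty. Indeed, round the corners of a polygon of type $\mathcal K$ by circular arcs, take $d_2$ normal to the plane of each arc, and let $d_2$ rotate along the edges so as to obtain the given $N$. A similarity then gives an element of $\A_0(\T)$.

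When $h>0$ and $\T$ is prescribed, and only then, we use the growth condition
\begin{equation}\label{growth}
W\ge c\dist^p(\cdot,SO(3))\quad\text{for some }p>3,
\end{equation}
under which deformations of finite energy are continuous.

\subsection{Statement of the main results}
For $k\in\R^2$ the Sadowsky density is
$$
Q_\infty(k)=\inf\Big\{\sum_i\theta_iQ(M_i-P):\ M_i\in\R^{2\times2}_{\sym},\ \det M_i=0,\ \sum_i\theta_iM_ie_1=k\Big\},
$$
the infimum being over finite convex combinations. If $Q(M)=|M|^2$ and $P=0$, then $Q_\infty$ is the function \eqref{barQ}, see \cite{FHMP1}.

For $\la<\infty$, $L\in\NN$, and $(U,v):\omega_L=(0,L)\times(-\frac12,\frac12)\to\R^2\times\R$ we set
\begin{gather*}
\me(U,v)=\sym\nabla U+\frac\la2\nabla v\otimes\nabla v,\qquad k_L(v)=\fint_{\omega_L}\partial_1\nabla v,\\
V_L(U,v)=\fint_{\omega_L}\Big(Q(\nabla^2v-P)+12\,Q(\me(U,v))\Big).
\end{gather*}
A \emph{cell} is a pair $(U,v)$, smooth on $\overline\omega_L$, such that $\nabla^2v$ and $\me(U,v)$ vanish near the sides $x_1=0$ and $x_1=L$. We define
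$$
Q_\la(k)=\inf\{V_L(U,v):\ L\in\NN,\ (U,v)\text{ a cell on }\omega_L,\ k_L(v)=k\}.
$$
For all $\la\in[0,\infty]$ the limit functional is
$$
J_\la(y,R)=\int_0^\ell Q_\la(d_1'\cdot d_3,d_2'\cdot d_3)\,dt .
$$

\begin{theorem}\label{main}
Let $(\B_\e,\B_0)$ be either $(\A_\e,\A_0)$ or, for closed data, $(\A_\e(\T),\A_0(\T))$. In the second case assume \eqref{growth} if $h>0$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item {\rm(compactness)} If $u_\e\in\B_\e$ and $\sup_\e E_\e(u_\e)<\infty$, then a subsequence converges to some $(y,R)\in\B_0$.
\item {\rm(liminf inequality)} If $u_\e\in\B_\e$ and $u_\e\to(y,R)\in\B_0$, then
$$\liminf_{\e\to0}E_\e(u_\e)\ge J_\la(y,R).$$
\item {\rm(recovery sequence)} For every $(y,R)\in\B_0$ there are $u_\e\in\B_\e$, defined for small $\e$, such that $u_\e\to(y,R)$ and
$$\limsup_{\e\to0}E_\e(u_\e)\le J_\la(y,R).$$
\end{enumerate}
\end{theorem}

\begin{remark}
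The case $h=0$, $Q(M)=|M|^2$, $P=0$, $\B_\e=\A_\e$ is \cite[Theorem~2.4]{FHMP3}. As usual, the theorem implies that $J_\la$ has a minimizer in $\B_0$, that $\inf_{\B_\e}E_\e\to\min_{\B_0}J_\la$, and that almost minimizers subconverge to minimizers. By Proposition~\ref{density} below, the minimum over $\A_0(\T)$ equals the infimum over the embedded elements of $\A_0$ with type in $\T$.
\end{remark}

\begin{proposition}\label{sharp}
Let $P=0$ and $\la<\infty$. Each of the classes $\B_0$ contains a pair $(y,R)$ with $J_\la(y,R)<J_\infty(y,R)$. Hence the $\Gamma$-limit is the Sadowsky functional if and only if $h/\e^2\to0$.
\end{proposition}

\section{The limit energy densities}\label{dens}

The function $Q_\infty$ is convex by definition. Writing $(\mu,\tau)$ as a convex combination of the vectors $(\pm m,\tau)$ with $m=1+|\mu|+|\tau|$, we see that $Q_\infty(k)\le C(1+|k|^2)$. The next lemma shows that for finite $\la$ the conditions at the ends of a long cell are irrelevant.

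\begin{lemma}\label{free}
Let $\la<\infty$. Then $Q_\la$ is finite and convex. Moreover, given $\Lambda,\delta>0$, for all sufficiently large $L$ every $(U,v)\in W^{1,2}(\omega_L;\R^2)\times W^{2,2}(\omega_L)$ with $V_L(U,v)\le\Lambda$ satisfies
$$
V_L(U,v)\ge Q_\la(k_L(v))-\delta .
$$
\end{lemma}

\begin{proof}
The fields $\nabla^2v$ and $\me(U,v)$ are invariant under
\begin{equation}\label{inv}
(U,v)\mapsto\big(U-\la va-\tfrac\la2(a\cdot x)a+r,\ v+a\cdot x+b\big),
\end{equation}
where $a\in\R^2$, $b\in\R$, and $\sym\nabla r=0$. Any two pairs for which both fields vanish are related by such a map, so cells can be concatenated. Given cells of lengths $L_1$ and $L_2$, we concatenate $L_2$ copies of the first and $L_1$ copies of the second. This shows that $Q_\la$ is midpoint convex. Multiplying $(-\frac\la2(k\cdot x)k,\,k\cdot x)$ by a cut-off that vanishes near $x_1=0$ and equals $1$ near $x_1=1$, we see that $Q_\la$ is locally bounded. Hence it is convex and continuous.

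Let $V_L(U,v)\le\Lambda$ and $m=\lfloor L^{3/4}\rfloor$. Among the first $m$ unit squares of $\omega_L$ there is one, $D$, with $\int_D(|\nabla^2v|^2+|\me|^2)\le CL^{1/4}$. By the inequalities of Poincar\'e, Sobolev, and Korn, after applying \eqref{inv} we have
$$
\|v\|^4_{W^{2,2}(D)}+\|U\|^2_{W^{1,2}(D)}\le CL^{1/2}.
$$
We multiply $(U,v)$ by a cut-off in $x_1$ that rises from $0$ to $1$ inside $D$, and then proceed in the same way at the other end. This increases $V_L$ by at most $C(L^{1/2}+m)/L$ and changes $k_L$ by at most $C\sqrt{m/L}$. The new pair is a limit of cells in $W^{1,2}\times W^{2,2}$, and $V_L$ is continuous in this norm. Since $|k_L(v)|\le C$ and $Q_\la$ is continuous, the assertion follows.
\end{proof}

\begin{lemma}\label{bounds}
For $\la<\infty$ and $M\in\R^{2\times2}_{\sym}$ we have
\begin{equation}\label{upper}
Q_\la(Me_1)\le Q(M-P)+C\la^2(\det M)^2 .
\end{equation}
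Moreover, $Q_0(k)=\min\{Q(M-P):Me_1=k\}$ and $Q_0\le Q_\la\le Q_\infty$.
\end{lemma}

\begin{proof}
On a rectangle, a symmetric field $\me$ is a symmetrized gradient if and only if $\partial_{22}\me_{11}+\partial_{11}\me_{22}-2\partial_{12}\me_{12}=0$. For $\frac12\nabla v\otimes\nabla v$ this expression equals $-\det\nabla^2v$. Hence for $v=\frac12Mx\cdot x$ there is $U$ with $\me(U,v)=-\frac\la2(\det M)x_2^2\,e_1\otimes e_1$, and Lemma~\ref{free} gives \eqref{upper}. By convexity, \eqref{upper} implies $Q_\la\le Q_\infty$. Jensen's inequality gives $Q_\la(k)\ge\min\{Q(M-P):Me_1=k\}$, with equality for $\la=0$ by \eqref{upper}.
\end{proof}

In particular, every $J_\la$ is continuous under strong $W^{1,2}$ convergence of $R$.

\section{Compactness and the liminf inequality}\label{lower}

Throughout this section $u_\e\in\A_\e$ and $E_\e(u_\e)\le C$. We denote by $\langle\cdot\rangle$ the average in $x_2$. We use the rigidity estimate of \cite[Theorem~3.1]{FJM02}: on a box whose sides have bounded ratios, for every $u\in W^{1,2}$ there is a rotation whose $L^2$ distance from $\nabla u$ is at most $C\|\dist(\nabla u,SO(3))\|_{L^2}$.

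\begin{lemma}\label{rot}
There are $R_\e\in W^{1,2}(S_\e;SO(3))$ such that
\begin{equation}\label{Re}
\fint_{S_\e}|\nabla R_\e|^2\le C,\qquad\fint_{\Omega_\e}|Du_\e-R_\e|^2\le Ch^2 .
\end{equation}
Along a subsequence, $\fint_{\Omega_\e}|Du_\e-R|^2\to0$ and $\langle R_\e^T\partial_1R_\e\rangle\weak R^TR'$ in $L^2(I)$, where $R\in W^{1,2}(I;SO(3))$ satisfies $R(0)=\Id$, $R(\ell)=\bar R$, and $\int_IRe_1=\bar y$.
\end{lemma}

\begin{proof}
Extend $u_\e$ to all $x_1\in\R$ by the two rigid motions in \eqref{bc}. If $h=0$, take $R_\e=Du_\e$ and note that
\begin{equation}\label{gauss}
R_\e^T\partial_\beta R_\e=A_{\Pi_{u_\e}e_\beta},\qquad\beta=1,2 .
\end{equation}
If $h>0$, the energy bound gives $\int\dist^2(\nabla u_\e,SO(3))\le C\e h^3$. Let $\varphi_h$ be a radial mollifier supported in $B(0,h/2)$ and put
$$
c(x')=\big(x_1,(1-h/\e)x_2,0\big),\qquad F_\e(x')=(\varphi_h*\nabla u_\e)(c(x')).
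$$
Let $Z(x')$ be the set of points $\xi$ of the extended body with $|\xi_1-x_1|,|\xi_2-x_2|<2h$. This box contains $B(c(x'),h/2)$, and rigidity yields
\begin{multline}\label{local}
\fint_{Z(x')}|\nabla u_\e-F_\e(x')|^2+\dist^2(F_\e(x'),SO(3))+h^2|\nabla F_\e(x')|^2\\
\le C\fint_{Z(x')}\dist^2(\nabla u_\e,SO(3))\le C\e .
\end{multline}
Thus the projection $R_\e$ of $F_\e$ onto $SO(3)$ is well defined for small $\e$. Summing the first inequality over a grid of mesh $h$, we obtain \eqref{Re} for both $F_\e$ and $R_\e$.

In either case $\langle R_\e\rangle$ is bounded in $W^{1,2}(-1,\ell+1)$. It equals $\Id$ for $x_1\le-h$ and $\bar R$ for $x_1\ge\ell+h$, and $\fint|R_\e-\langle R_\e\rangle|^2\le C\e^2$. A weak limit $R$ has the stated properties, the last one because $\ell\fint_{\Omega_\e}\partial_1u_\e=\bar y$.
\end{proof}

Let $h>0$ and $L\in\NN$. For $0<t<\ell-L\e$ let $\Sigma_t=\Omega_\e\cap\{t<x_1<t+L\e\}$ and
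\begin{gather*}
a_\e(t)=\frac1{h^2}\fint_{\Sigma_t}W\big(\nabla u_\e(\Id+x_3P)\big),\qquad K_\e(t)=\fint_{\Sigma_t}R_\e^T\partial_1R_\e,\\
b_\e(t)=a_\e(t)+\fint_{\Sigma_t}\big(h^{-2}|\nabla u_\e-R_\e|^2+|\nabla R_\e|^2\big).
\end{gather*}
Then $\int a_\e\le E_\e(u_\e)$ and $\int b_\e\le C$, with $C$ independent of $L$. We write $k_\e=((K_\e)_{31},(K_\e)_{32})$.

\begin{lemma}\label{window}
Given $\Lambda,\delta>0$, there is $L$ such that, for small $\e$, the bound $b_\e(t)\le\Lambda$ implies
$$
|(K_\e)_{21}(t)|\le\delta\quad\text{and}\quad a_\e(t)\ge Q_\la(k_\e(t))-2\delta .
$$
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{free} if $\la<\infty$, and $L=1$ otherwise. It suffices to show that every sequence $t_\e$ with $b_\e(t_\e)\le\Lambda$ has a subsequence along which the conclusion holds. We regard all fields as functions of $\xi\in\omega_L\times(-\frac12,\frac12)$, where $x=(t_\e+\e\xi_1,\e\xi_2,h\xi_3)$, and $\partial_i$ now denotes derivatives in $\xi$. With $w_\e=u_\e/\e$, the deformation gradient is
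\begin{equation}\label{split}
\big(\partial_1w_\e\,\big|\,\partial_2w_\e\,\big|\,\tfrac\e h\partial_3w_\e\big)=R_\e(\Id+hG_\e),
\end{equation}
where $G_\e$ is bounded in $L^2$ and $\|\nabla R_\e\|_{L^2}\le C\e$. After a rotation of $w_\e$, the mean of $R_\e$ is symmetric and $H_\e=(R_\e-\Id)/\e$ is bounded in $W^{1,2}(\omega_L)$. Along a subsequence $G_\e\weak G$ in $L^2$, and $H_\e\to H$ weakly in $W^{1,2}$ and strongly in $L^4$. Since $2\sym H_\e=-\e H_\e^TH_\e$, the field $H$ is skew and has mean zero, and $\e^{-1}\sym H_\e\to H^2/2$ in $L^2$. Also $R_\e G_\e\weak G$.

Denote averages in $\xi_3$ by a hat. Averaging \eqref{split} gives
\begin{equation}\label{avg}
\partial_\beta\widehat w_\e-e_\beta=\e H_\e e_\beta+hR_\e\widehat G_\e e_\beta,\qquad\beta=1,2 .
\end{equation}
Dividing by $\e$, we see that $(He_1|He_2)$ is a gradient. Hence $H^\sharp$, being a skew gradient, is constant and therefore zero. Thus $H=A_{\nabla v}$ with $v\in W^{2,2}(\omega_L)$, and
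$$
K_\e(t_\e)=\fint_{\omega_L}R_\e^T\partial_1H_\e\to A_{k_L(v)} .
$$
This proves the first inequality. By \eqref{avg}, the field
$$
\e^2\big(\e^{-1}\sym H_\e\big)^\sharp+h\sym(R_\e\widehat G_\e)^\sharp
$$
is a symmetrized gradient, and $(H^2)^\sharp=-\nabla v\otimes\nabla v$. Symmetrized gradients form a weakly closed subspace of $L^2$, by Korn's inequality. Dividing by $h$ if $\la<\infty$, and by $\e^2$ if $\la=\infty$, we obtain respectively
\begin{equation}\label{alt}
\sym\widehat G^\sharp=\me(U,v)\ \text{ for some }U\in W^{1,2},\qquad\text{or}\qquad\det\nabla^2v=0 .
\end{equation}
In the second case we used the identity in the proof of Lemma~\ref{bounds}, which extends to $W^{2,2}$ by density.

Equality of the mixed derivatives in \eqref{split} reads
$$
\partial_3(R_\e G_\e e_\beta)=\partial_\beta H_\e e_3+\tfrac h\e\,\partial_\beta(R_\e G_\e e_3),
$$
so that $G^\sharp=\widehat G^\sharp-\xi_3\nabla^2v$. Finally, we use frame indifference and expand $W$ on the sets $\{|G_\e|\le h^{-1/2}\}$, whose complements vanish in measure. Weak lower semicontinuity gives
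$$
\liminf_{\e\to0}a_\e(t_\e)\ge\frac12\fint Q_3(G+\xi_3P)\ge\fint_{\omega_L}\Big(Q(\nabla^2v-P)+12\,Q(\sym\widehat G^\sharp)\Big).
$$
If $\la<\infty$, the right-hand side is $V_L(U,v)\le\Lambda$, and it is at least $Q_\la(k_L(v))-\delta$ by Lemma~\ref{free}. If $\la=\infty$, then \eqref{alt} gives $Q(\nabla^2v-P)\ge Q_\infty(\partial_1\nabla v)$, and the right-hand side is at least $Q_\infty(k_L(v))$ by Jensen's inequality. As $Q_\la$ is continuous, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(i),\,(ii)]
For (ii) we may assume that the energies converge to a finite limit. Take $R$ from Lemma~\ref{rot} and put $y(t)=\int_0^tRe_1$.

If $h=0$, then \eqref{gauss} shows that $R^TR'=A_k$, where $k$ is the weak limit of $\langle\Pi_{u_\e}e_1\rangle$. Hence $(y,R)\in\A_0$. Since $\det\Pi_{u_\e}=0$, we have $Q(\Pi_{u_\e}-P)\ge Q_\infty(\Pi_{u_\e}e_1)$, and (ii) follows by convexity.

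If $h>0$, a diagonal argument gives $\Lambda_\e\to\infty$, $\delta_\e\to0$, and $L_\e$ with $\e L_\e\to0$ for which the conclusion of Lemma~\ref{window} holds. Let $\chi_\e$ be the characteristic function of $\{t<\ell-L_\e\e:b_\e(t)\le\Lambda_\e\}$. Then $\chi_\e\to1$ in $L^1(I)$, so that $\chi_\e K_\e\weak R^TR'$ in $L^2(I)$. It follows that $d_1'\cdot d_2=0$, that is, $(y,R)\in\A_0$, and that
$$
J_\la(y,R)\le\liminf_{\e\to0}\int_IQ_\la(\chi_\e k_\e)\le\liminf_{\e\to0}\int a_\e\le\liminf_{\e\to0}E_\e(u_\e).
$$
The topological part of (i) is the content of the next lemma.
\end{proof}

Two solid tori, one in the interior of the other, are \emph{concentric} if the closed region between them is the product of a torus and an interval. Concentric tame solid tori have isotopic cores. We shall use a theorem of Edwards \cite{Ed}: if $T_1\subset\operatorname{int}T_2$ and $T_2\subset\operatorname{int}T_3$ are tame solid tori in $S^3$, and $T_1$ and $T_3$ are concentric, then $T_2$ is concentric with both.

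\begin{lemma}
Let $u_\e\in\A_\e(\T)$ and $u_\e\to(y,R)\in\A_0$, and assume \eqref{growth} if $h>0$. Then $(y,d_2)\in\CC$.
\end{lemma}

\begin{proof}
We now use the extension \eqref{per}. If $h>0$ we define $F_\e$ as before, and the same estimates hold. If $h=0$ we set $F_\e=Du_\e$. This field is continuous, because $W^{2,2}$-isometries are $C^1$ in the interior \cite{MP}.

For $s\in\R^2$ with $|s|<1/4$, let $g(t)=\e s_1$ if $\sigma=1$, and $g(t)=\e(s_1\cos\frac{\pi t}\ell+s_2\sin\frac{\pi t}\ell)$ if $\sigma=-1$. The graph of $g$ closes up in the quotient. If $s$ is uniformly distributed, then $g(t)$ has a density bounded by $C/\e$ for each $t$. By Fubini's theorem we can therefore choose $s=s_\e$ so that $F(t):=F_\e(t,g(t))$ is bounded in $W^{1,2}(I)$ and tends to $R$ in $L^2$, hence uniformly.

If $h=0$, the curve $\gamma(t)=u_\e(t,g(t))$ framed by $Fe_2$ has the type of $u_\e$, as one sees by scaling $g$ to zero. Up to a translation it converges to $(y,d_2)$ in $C^1\times C^0$.

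If $h>0$, let $a(t)=c(t,g(t))$ and $\gamma=(\varphi_h*u_\e)\circ a$. Then $\gamma'=Fa'\to d_1$ uniformly, and it remains to show that $(\gamma,Fe_2)$ is embedded with the type of $u_\e$. By \eqref{growth} we have $\int_{\Omega_\e}\dist^p(\nabla u_\e,SO(3))\le C\e h^3$. Since $F$ is bounded,
$$
|\nabla u_\e-F|^p\le C\big(|\nabla u_\e-F|^2+\dist^p(\nabla u_\e,SO(3))\big).
$$
So \eqref{local} and Morrey's inequality give
\begin{equation}\label{morrey}
|u_\e(a(t)+\xi)-\gamma(t)-F(t)\xi|\le C\e^{1/p}h\qquad\text{for }|\xi|<h/2 .
\end{equation}
Let $T_\rho$ be the solid torus $\{(t,\xi):\xi\perp e_1,\ |\xi|\le\rho h\}$, with $(t,\xi)$ and $(t+\ell,\bar R\xi)$ identified. On $T_{1/3}$ consider
$$
\Phi(t,\xi)=u_\e(a(t)+\xi),\qquad\Psi(t,\xi)=\gamma(t)+F(t)\xi .
$$
The map $\Phi$ is an embedding, and we claim that so is $\Psi$ for small $\e$. By \eqref{local} we have $h|F'|\le C\sqrt\e$, so $\nabla\Psi-R(t)\to0$ uniformly. Hence $\Psi$ is injective on portions of some fixed length $\delta$. By \eqref{morrey} and degree theory, $\Psi(t,\xi)$ lies in the image under $u_\e$ of $B(a(t),h/2)$. For parameters at distance at least $\delta$ in $\TT$ these images are disjoint, which proves the claim.

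By \eqref{morrey}, the embedding $\Theta=\Psi^{-1}\circ\Phi$ is defined on $T_{1/4}$ and moves points by $o(h)$. Again by degree theory, $\Phi(T_{1/6})$ lies strictly between $\Psi(T_{1/8})$ and $\Psi(T_{1/5})$. It has a bicollared boundary, so it is tame \cite{Bing}. By Edwards' theorem, $u_\e\circ a$ and $\gamma$ have the same knot type. The linear homotopy from $\Theta$ to the identity shows that their orientations correspond. It also keeps the core disjoint from the curves $\xi=\pm\frac h6e_2$, so the linking numbers agree. Finally, a compactly supported isotopy of the body takes $a$ to the centerline and the curves $a\pm\frac h6e_2$ to its parallels. Thus $(\gamma,Fe_2)$ has the type of $u_\e$.
\end{proof}

\section{Approximation by embedded infinitesimal ribbons}\label{approx}

The aim of this section is the following result, in which the energy plays no role.

\begin{proposition}\label{density}
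Every $(y,R)\in\A_0(\T)$ is the strong limit in $W^{2,2}\times W^{1,2}$ of pairs $(y^j,R^j)\in\A_0$ such that $(y^j,d_2^j)$ is embedded with type in $\T$.
\end{proposition}

It is convenient to let the speed vary. A \emph{ribbon curve} is a pair $(z,R)\in W^{2,2}\times W^{1,2}$, with $R=(d_1|d_2|d_3)\in SO(3)$, such that $z'=\nu d_1$, $\nu>0$, and $d_1'\cdot d_2=0$. Closeness of ribbon curves always refers to the norm of $W^{2,2}\times W^{1,2}$. A ribbon curve is \emph{bent} on an interval if $\mu=d_1'\cdot d_3$ is not a.e.\ zero there, and \emph{flat} on it if $\nu=1$ and $R$ is constant there. It is \emph{closed} if $z$ is $\ell$-periodic and $R(t+\ell)=R(t)\bar R$. Note that a curve in a plane, with $d_2$ constant and normal to the plane, is a ribbon curve.

A closed ribbon curve is turned into an element of $\A_0$ by a reparametrization with constant speed, a dilation, and a rigid motion. This \emph{normalization} preserves types and the set $\CC$, and it is continuous at the points of $\A_0$.

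\subsection{Perturbation of ribbon curves}
The first lemma is a form of a result of Hornung \cite{Ho}, see also \cite[Lemma~3.2]{FHMP3}. We include the short proof.

\begin{lemma}\label{steer}
Let $(z,R)$ be a ribbon curve on $[a,b]$ with strain $k$, bent on an open subinterval $J$. There is a finite dimensional space $E\subset C^\infty_c(J;\R^2)$ such that all positions and frames at $a$ and $b$ close to those of $(z,R)$ are attained by a ribbon curve with the same speed and with strain $k+\dot k$, $\dot k\in E$. Moreover, $\dot k\to0$ as the data tend to the original ones.
\end{lemma}

\begin{proof}
By a rigid motion we may keep the data at $a$ fixed. By the inverse function theorem it suffices to show that the differential of $k\mapsto(z(b),R(b))$ is onto when restricted to $C_c^\infty(J;\R^2)$. A variation $(\dot\mu,\dot\tau)$ rotates the final frame by $\int\xi$ and moves the final point by $\int\xi\times(z(b)-z)$, where $\xi=\dot\tau d_1-\dot\mu d_2$. If $(p,q)\in\R^3\times\R^3$ annihilates the range, then $m=p+(z(b)-z)\times q$ is orthogonal to $d_1$ and $d_2$ on $J$. Differentiating $m\cdot d_1=0$ gives $\mu\,m\cdot d_3=0$, so $m=0$ a.e.\ on $J\cap\{\mu\ne0\}$. The derivative of a Sobolev function vanishes a.e.\ on its zero set. Hence on this set we find first $d_1\times q=0$ and then $d_3\times q=0$. Thus $q=0$ and $p=0$.
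\end{proof}

\begin{lemma}\label{perturb}
The following can be achieved by arbitrarily small perturbations of ribbon curves.
\begin{enumerate}[\rm(a)]
\item A ribbon curve can be made bent on an open interval $J$, by a change supported in $J$.
\item Let $(y,R)$ be closed with unit speed and let $T\subset\TT$ be finite. One can make it flat near $T$, keeping $y(t)$ and $y'(t)$ for $t\in T$, in such a way that the vectors $d_3(t)$, $t\in T$, are pairwise nonparallel.
\item Let $O\subset\TT$ be a finite union of open intervals. A closed ribbon curve can be changed on $O$ so that $z^{-1}(z(t))=\{t\}$ for all $t\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\mu=0$ on $J$, then $z(J)$ is a segment, about which the frame rotates by an angle of class $W^{1,2}$. A small compactly supported change makes this angle constant on a subinterval. There we add to $z$ a small bump in the direction $d_3$, keeping $d_2$ constant.

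(b) Make each arc between consecutive points $t<t'$ of $T$ bent. Choose rotations $R_t$ close to $R(t)$, with the same first columns and with pairwise nonparallel third columns. For small $a>0$, Lemma~\ref{steer} changes the arc into one from $(y(t)+ay'(t),R_t)$ to $(y(t')-ay'(t'),R_{t'})$. Reparametrize it on $[t+a,t'-a]$ by a map that is $C^2$ close to the identity and is a translation near the ends. Then insert the flat pieces.

(c) The closed ribbon curves that agree with the given one outside $O$ form an open subset of a complete metric space. By Baire's theorem it suffices to show that, for disjoint compact intervals $J_1\subset O$ and $J_2\subset\TT$, the open condition $z(J_1)\cap z(J_2)=\varnothing$ is dense. Make the curve bent on two intervals in $O\setminus J_2$ adjacent to $J_1$, one on each side. By Lemma~\ref{steer} we can then translate $z|_{J_1}$ by any small vector without moving $z|_{J_2}$. Almost every vector will do, because $z(J_2)-z(J_1)$ is a Lipschitz image of a rectangle and so is a null set in $\R^3$.
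\end{proof}

\subsection{Localization of the topology}
We first explain how framings are handled. Fix a closed ribbon curve with frame $(d_1|d_2|d_3)$. A closed $C^1$ curve $z$ whose unit tangent is within $1/4$ of $d_1$ is framed by every continuous $d$ with $d(t+\ell)=\sigma d(t)$ and $|d-d_2|<1/4$. These fields form a convex set, so the type of $z$ and the statement $z\in\CC$ do not depend on $d$. Let $J_i\subset\TT$ be disjoint compact intervals and let $v_i$ be unit vectors with $|d_1-v_i|<1/4$ on $J_i$. We can choose $d\perp v_i$ on $J_i$. With this framing:
\begin{enumerate}
\item[(M)] an isotopy of embedded $C^1$ curves that is supported in the intervals $J_i$ and keeps $z'\cdot v_i>0$ on $J_i$ preserves the type.
\end{enumerate}

For a unit vector $v$ and $\alpha>0$ let $C(v,\alpha)=\{sv+\xi:\xi\perp v,\ |\xi|<\alpha s\}$. We call $s$ the height. A \emph{braid} over $[a,b]$ is a $C^1$ path $f=(f_1,\dots,f_m)$ in the space of $m$-tuples of distinct points of $v^\perp$. It describes the disjoint arcs $s\mapsto sv+f_i(s)$, and it is \emph{confined} if these lie in $C(v,\alpha)$. Homotopies of braids are understood to be stationary near $a$ and $b$ and, after smoothing, continuous in $C^1$.

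Homotopic confined braids are homotopic through confined braids. To see this, multiply the homotopy by a function on $[a,b]\times[0,1]$ with values in $(0,1]$ that equals $1$ near the boundary and is small outside a slightly larger neighborhood of it. The same holds with a cylinder in place of the cone.

\begin{lemma}\label{braid}
Let $g\in C^1([a,b];(v^\perp)^m)$ satisfy $|g_i(s)|<\alpha s$ and vanish on an open interval $Z$. Let $f^j$ be confined braids that converge to $g$ in $C^1$ on a neighborhood of $\{a,b\}$. Then, for large $j$, $f^j$ is homotopic to a confined braid $\tilde f^j$, and $\tilde f^j\to g$ in $C^1([a,b])$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((a,b);[0,1])$ equal $1$ outside the given neighborhood, and put $g^j=(1-\chi)f^j+\chi(g+q^j)$ with constants $q^j\in(v^\perp)^m$. Two components can meet only where $\chi>0$, and only if $q^j_i-q^j_l$ lies on a certain $C^1$ curve in $v^\perp$. So we can choose $q^j\to0$ such that $g^j$ is a braid, and then $g^j\to g$ in $C^1$.

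Let $\psi\in C^\infty_c(Z;[0,1])$ equal $1$ on an open interval $Z'$. Inserting a suitable loop over $Z'$, we turn $g^j$ into a braid $\hat g^j$ homotopic to $f^j$. Choose $\delta_j\in(0,1)$ with $\delta_j\|\hat g^j\|_{C^1}\to0$ and set $\tilde f^j=(1-(1-\delta_j)\psi)\hat g^j$. This braid is homotopic to $\hat g^j$. It equals $g^j$ outside $Z$ and tends to zero in $C^1$ on $Z$. Thus $\tilde f^j\to g$, and $\tilde f^j$ is confined for large $j$.
\end{proof}

The next lemma shows that membership in $\CC$ survives every small perturbation that respects finitely many points.

\begin{lemma}\label{finite}
Let $(y,R)\in\A_0(\T)$. There are a finite set $X\subset y(\TT)$ and $\delta>0$ with the following property. If $z\in C^1(\TT;\R^3)$ satisfies $\|z-y\|_{C^1}<\delta$, and $z(t+s)=y(t)+sy'(t)$ for all $t\in y^{-1}(X)$ and small $|s|$, then $z\in\CC$.
\end{lemma}

\begin{proof}
A point $x\in y(\TT)$ has finitely many preimages $t_1,\dots,t_m$. Put $v_i=y'(t_i)$ and choose $\alpha\in(0,1/10)$ such that
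\begin{equation}\label{cones}
\text{the closed cones }\overline{C(v,\alpha)},\ v\in\{\pm v_1,\dots,\pm v_m\},\text{ meet pairwise only at }0 .
\end{equation}
Equal vectors are counted once here. For $\rho>0$ let $J_i=[t_i-4\rho,t_i+4\rho]$. Let $\mathcal U_x$ be the set of $w\in C^1(\TT;\R^3)$ such that $|w'-y'|<1/10$ and
$$
w(t_i)=x,\quad w'(t_i)=v_i,\quad|w'-v_i|<\frac\alpha2\text{ on }J_i,\quad|w-x|>3\rho\text{ outside }\bigcup_i\operatorname{int}J_i .
$$
Fix $\rho$ so small that the $J_i$ are disjoint and $y\in\mathcal U_x$. For $w\in\mathcal U_x$ the two halves of $w(J_i)$ are graphs inside the cones $x+C(\pm v_i,\alpha)$ that reach beyond height $3\rho$. Up to height $2\rho$ the closed cones contain no other part of $w$. Let $O_x=\bigcup_i(t_i-\rho,t_i+\rho)$.

\emph{Claim. If $w,\tilde w\in\mathcal U_x$ agree outside $O_x$, $\tilde w$ is affine near each $t_i$, and $w\in\CC$, then $\tilde w\in\CC$.}

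Let $\chi_\eta$ be a cut-off at scale $\eta$ around the points $t_i$, and set $w_\eta=\tilde w+\chi_\eta(w-\tilde w)$. Since $w$ and $\tilde w$ agree to first order at $t_i$, we have $w_\eta\to\tilde w$ in $C^1$. As $\CC$ is closed, it suffices to show that $w_\eta\in\CC$ for small $\eta$. The curve $w_\eta$ belongs to $\mathcal U_x$ and coincides with $w$ below some height $2a>0$ and near height $2\rho$. Over some interval of heights in between, all its arcs run along the axes of the cones.

Let $w^j\to w$ in $C^1$ be embedded with types in $\T$. For large $j$, the curve $w^j$ meets each cone over $[a,2\rho]$ in a confined braid. We apply Lemma~\ref{braid} in each cone, with $g$ given by $w_\eta$. After a reparametrization of the intervals $J_i$, the new curves converge to $w_\eta$ in $C^1$. By (M) their types are unchanged. This proves the claim.

Now choose $X=\{x_1,\dots,x_n\}$ so that the sets $O_{x_l}$ cover $\TT$. Take a subordinate smooth partition of unity $(\phi_l)$ with $\phi_l=1$ near $y^{-1}(x_l)$. If $\delta$ is small, all the curves
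$$
w_l=y+(\phi_1+\dots+\phi_l)(z-y),\qquad0\le l\le n,
$$
belong to $\mathcal U_x$ for every $x\in X$. The claim applies to $w_{l-1}$ and $w_l$ at $x_l$. Hence $z=w_n\in\CC$.
\end{proof}

\subsection{Resolution of self-contact}
A point $x$ is a \emph{crossing} of $z$ if the tangents of $z$ at $x$ are not all parallel. Its multiplicity is the number of its preimages. We call a closed ribbon curve \emph{reduced} if it belongs to $\CC$, has finitely many crossings, and is flat near their preimages.

\begin{lemma}\label{open}
Let $x$ be a crossing of multiplicity $m$ of a reduced curve $(z,R)$. Arbitrarily close to $(z,R)$ there is a reduced curve in which $x$ is replaced by finitely many crossings of multiplicity less than $m$, possibly none, while the other crossings are unchanged.
\end{lemma}

\begin{proof}
Let $x=0$, with preimages $t_i$ and tangents $v_i$, and let $\alpha\in(0,1/10)$ satisfy \eqref{cones}. Choose $a>0$ so that the curve is flat on the disjoint intervals $|t-t_i|\le6a$ and $|z|>5a$ elsewhere. Put $J_i=[t_i-5a,t_i+5a]$.

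\emph{Step 1: blow-up.} Let $z^j\to z$ in $C^1$ be embedded with types in $\T$, and let
$$
r_j=\min_{c\in\R^3}\ \max_i\ \dist(c,z^j(J_i)).
$$
Then $r_j>0$ and $r_j\to0$. The minimizing points tend to $0$, which is the only common point of the segments $z(J_i)$. After translating $z^j$ we may assume that they equal $0$. For $|s|\le4a$ the arc $z^j(J_i)$ is a graph $s\mapsto sv_i+f_i^j(s)$, where $f^j_i\perp v_i$, $f^j_i\to0$ in $C^1$, and $|f_i^j(0)|\le2r_j$. Along a subsequence $f_i^j(0)/r_j\to p_i$, with $|p_i|\le2$. The $m$ lines $p_i+\R v_i$ have no common point $q$, since otherwise $r_jq$ would be at distance $o(r_j)$ from all the arcs.

\emph{Step 2: the new curve.} Let $0<r<\alpha a/8$. We set $\tilde z(t_i+s)=sv_i+rp_i$ for $|s|\le a$, with unchanged frame, and $\tilde z=z$ outside the intervals $|s|<2a$. By Lemmas~\ref{steer} and~\ref{perturb}\,(a),\,(c) we can fill in the intervals $a<|s|<2a$ by arcs that contain no multiple point of $\tilde z$. Taking $r$ small, we obtain a closed ribbon curve as close to $(z,R)$ as we wish. In particular, its arcs with $a/2\le|s|\le5a$ are graphs inside the cones $C(\pm v_i,\alpha)$. Flat arcs in the same cone are parallel. So the only new crossings are intersections of nonparallel segments $sv_i+rp_i$, $|s|<a$. They are finite in number, and their multiplicity is less than $m$ by Step~1.

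\emph{Step 3: $\tilde z\in\CC$.} Let $\varrho$ be a smooth function on $\R^3\setminus\{0\}$, positively homogeneous of degree one, such that $\frac9{10}|\xi|\le\varrho(\xi)\le|\xi|$ and $\varrho(\xi)=\xi\cdot v$ in each of the cones $C(v,\alpha)$. For large $j$ let $\psi_j$ be a diffeomorphism of $[0,\infty)$ with $\psi_j(s)=rs/r_j$ for $s\le ar_j/r$ and $\psi_j(s)=s$ for $s\ge2a$. The maps
$$
\Phi_j^\theta(\xi)=\Big(1-\theta+\theta\,\frac{\psi_j(\varrho(\xi))}{\varrho(\xi)}\Big)\xi,\qquad0\le\theta\le1,
$$
are diffeomorphisms of $\R^3$ supported in $B(0,3a)$. On $\{\varrho\le ar_j/r\}$ they are dilations. They preserve each cone and act on its height by a function with positive derivative.

We have $|f^j_i(s)|\le2r_j+o(1)|s|$. Hence, for large $j$, the point $sv_i+f^j_i(s)$ lies in $C(\pm v_i,\alpha)$ if $|s|\ge ar_j/(2r)$, and in $\{\varrho<ar_j/r\}$ otherwise. So (M) applies to the isotopy $\Phi_j^\theta\circ z^j$. Over $|s|\le a$, the $i$-th arc of $\Phi^1_j\circ z^j$ is the graph of
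$$
s\mapsto\frac r{r_j}f_i^j\Big(\frac{r_j}rs\Big),
$$
which tends to $rp_i$ in $C^1$. For $|s|\ge2a$ the arcs have not moved. Over $[a/2,3a]$ they form a confined braid in each cone. We apply Lemma~\ref{braid} to these braids, with $g$ given by $\tilde z$; note that $g=0$ on $[2a,3a]$. After reparametrizing the intervals $J_i$, we obtain embedded curves with types in $\T$ that converge to $\tilde z$ in $C^1$.
\end{proof}

Tangential contacts are resolved by means of the following observation.

\begin{lemma}\label{planar}
Let $n_1,\dots,n_m$ be pairwise nonparallel unit vectors in a plane. Let $Y$ be the set of $p\in\R^m$ with at most one zero coordinate. Every pure braid based at $(n_1,\dots,n_m)$ is represented by $(p_1n_1,\dots,p_mn_m)$ for some loop $p$ in $Y$ based at $(1,\dots,1)$.
\end{lemma}

\begin{proof}
The points $n_i$ lie on a circle. The pure braid group is generated by Artin's generators, which are the full twists of two of these points about the chord joining them, see \cite{Bir}. Given $i\ne l$, keep the other coordinates equal to $1$. Move $(p_i,p_l)$ along the diagonal to a point near the origin, go once around the origin, and return. Since $n_i$ and $n_l$ are independent, $p_in_i-p_ln_l$ winds once around zero. The braid is therefore a full twist, or its inverse, about the arc formed by the two radii. This arc is isotopic to the chord within the disc.
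\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Take $X$ from Lemma~\ref{finite}. Apply Lemma~\ref{perturb}\,(b) with $T=y^{-1}(X)$, and then Lemma~\ref{perturb}\,(c) outside short flat pieces around $T$. The resulting curve lies in $\CC$ and all its crossings belong to $X$, so it is reduced. Applying Lemma~\ref{open} to each crossing lowers the maximal multiplicity. After finitely many rounds and a normalization, we obtain an element of $\A_0(\T)$ without crossings, arbitrarily close to $(y,R)$. We may thus assume that $y$ has no crossings.

Apply Lemma~\ref{finite} and Lemma~\ref{perturb}\,(b) again. For $x\in X$, the flat pieces through $x$ now cover one segment $x+sv$, $|s|\le4a$, and their directors $d_3$ are pairwise nonparallel vectors $n_1,\dots,n_m\perp v$. We take $a$ so small that the segments of different points of $X$ are disjoint. Let $\phi\in C^\infty_c(-4a,4a)$ be small in $C^2$, zero for $|s|\le a$, and positive for $a<|s|\le3a$. Replace the $i$-th piece by the planar ribbon curve
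$$
s\mapsto x+sv+\phi(s)n_i,
$$
and apply Lemma~\ref{perturb}\,(c) outside the parts $|s|\le3a$. We obtain a closed ribbon curve $z$ close to $y$. It belongs to $\CC$ by Lemma~\ref{finite}, and all its multiple points lie on the segments $S_x=\{x+sv:|s|\le a\}$. Choose $b>a$ and disjoint thin cylinders around the $S_x$, with $|s|\le b$, which meet $z$ exactly in the $m$ arcs above, away from their lateral boundaries.

Let $z^j\to z$ in $C^1$ be embedded with types in $\T$. Let $\chi$ be a cut-off on $\TT$, equal to $1$ near the preimages of the $S_x$ and supported where $|s|<b$. For large $j$ the curves
$$
z+\big(1-\theta(1-\chi)\big)(z^j-z),\qquad0\le\theta\le1,
$$
are embedded. Indeed, they are $C^1$ close to $z$, so both parameters of a double point would lie in the region where $\chi=1$, and there the curves equal $z^j$. Hence there is an embedded curve with type in $\T$ that equals $z$ outside the cylinders. In each cylinder it is a braid $f$ over $[-b,b]$ that equals $(\phi n_i)_i$ near $\pm b$.

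Let $\zeta\in C^\infty_c((-b,b);[0,1])$ equal $1$ on $[-a,a]$. Let $p:[-b,b]\to Y$ be smooth and equal to $(1,\dots,1)$ for $|s|\ge a/2$. For $\delta>0$ the functions
$$
f_i^\delta=(\phi+\delta\zeta p_i)\,n_i
$$
form a braid whose homotopy class does not depend on $\delta$. By Lemma~\ref{planar} we can choose $p$ so that this class is that of $f$. For small $\delta$ the braid lies in the cylinder, and the homotopy can be kept there too. By (M), replacing $f$ with $f^\delta$ in every cylinder gives an embedded curve with type in $\T$. Each new arc is planar, so this is a ribbon curve, and it tends to $z$ as $\delta\to0$. A normalization concludes the proof.
\end{proof}

\section{The recovery sequence}\label{recovery}

A \emph{block} over $[a,b]$ is a smooth deformation of the part $a\le x_1\le b$ of the body that is a rigid motion near each end and, if $h=0$, is an isometry. Its energy is the corresponding part of $E_\e$. Blocks can be joined after composition with rigid motions, and their energies add up.

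\begin{lemma}\label{ruled}
Let $\mu,\eta\in C_c^\infty(a,b)$ and $M=\mu\,(1,\eta)\otimes(1,\eta)$. Let $(y,R)$ be a ribbon curve with unit speed and strain $(\mu,\mu\eta)$. There are blocks $u_\e$, equal to $y(t)+R(t)(x-te_1)$ near $x_1=t$ for $t=a,b$, such that $Du_\e-R\to0$ uniformly and the energies tend to $\int_a^bQ(M-P)$. The same holds if the data depend on $\e$ and converge in $C^\infty$, with fixed supports.
\end{lemma}

\begin{proof}
Following \cite{FHMP1,FHMP3}, we define $w$ for small $|s|$ by
$$
w(t-s\eta(t),s)=y(t)+s\big(d_2(t)-\eta(t)d_1(t)\big).
$$
The $t$-derivative of the right-hand side is $(1-s\eta')d_1$. Hence $\nabla w=(d_1(t)|d_2(t))$ at the point $(t-s\eta(t),s)$. So $w$ is an isometry, it is rigid near the ends, and $\Pi_w=M(t)/(1-s\eta'(t))$. If $h=0$ we take $u_\e=w$. If $h>0$ we take
$$
u_\e(x)=w(x')+x_3n_w(x')+\tfrac12x_3^2R(x_1)g(x_1),\qquad g\in C^\infty_c((a,b);\R^3).
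$$
Then $\nabla u_\e(\Id+x_3P)=Dw\,\big(\Id+x_3(P-M+g\otimes e_3)+o(h)\big)$ uniformly, and the energy tends to $\frac1{24}\int_a^bQ_3(P-M+g\otimes e_3)$. We let $g$ approach the pointwise minimizer in $L^2$ and take a diagonal sequence. All estimates are uniform for converging data.
\end{proof}

\begin{lemma}\label{const}
For $k\in\R^2$ and $l>0$ there are blocks $u_\e$ over $[0,l]$ such that $Du_\e-\exp(x_1A_k)\to0$ uniformly and the limsup of the energies is at most $l\,Q_\la(k)$.
\end{lemma}

\begin{proof}
Let $\la=\infty$. The matrices $\mu(1,\eta)\otimes(1,\eta)$ are dense among the singular symmetric matrices. We oscillate between finitely many of them, in nearly optimal proportions, and then smooth $\mu$ and $\eta$. This gives $\mu_j,\eta_j\in C_c^\infty(0,l)$ with $(\mu_j,\mu_j\eta_j)\weak k$ in $L^2$ and $\limsup_j\int_0^lQ(M_j-P)\le l\,Q_\infty(k)$. The corresponding frames, starting at $\Id$, converge uniformly to $\exp(tA_k)$. Lemma~\ref{ruled} and a diagonal argument give the assertion.

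Let $\la<\infty$, and let $(U,v)$ be a cell with $k_L(v)=k$. By \eqref{inv} we may assume that it vanishes near $x_1=0$. Then it is affine near $x_1=L$, with $\nabla v=Lk$. On $\e\omega_L$ we set
$$
w(x')=\big(x'+\e h\,U(x'/\e),\ \e^2v(x'/\e)\big).
$$
Since $\e^2=\la h+o(h)$, we have, uniformly,
$$
\nabla w^T\nabla w=\Id^\sharp+2h\,\me(U,v)+o(h),\qquad\Pi_w=\nabla^2v+o(1).
$$
Near the right end $\nabla w$ is constant and within $o(h)$ of a linear isometry. Adding an affine function with gradient $o(h)$, cut off at scale $\e$, we make $w$ rigid there without affecting these expansions. With $n$ the unit normal of $w$, let
$$
u(x)=w(x')+x_3n(x')+hx_3\,g_0(x'/\e)+\tfrac12x_3^2\,g_1(x'/\e),
$$
where $g_0,g_1:\overline\omega_L\to\R^3$ are smooth and vanish near $x_1=0$ and $x_1=L$. As $h=o(\e)$, the matrix $\nabla u(\Id+x_3P)$ is a rotation times
$$
\Id+\sym\big(h(\me(U,v)+g_0\otimes e_3)+x_3(P-\nabla^2v+g_1\otimes e_3)\big)+o(h).
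$$
Given $\delta>0$, we can thus choose $g_0,g_1$ so that the block $u$ has energy at most $\e L(V_L(U,v)+\delta)$ for small $\e$. Moreover, $\nabla u=\Id+O(\e)$, and the rotation at the right end is $\Id+\e LA_k+o(\e)$. We join $\lfloor l/(\e L)\rfloor$ copies of $u$ and a rigid piece of length less than $\e L$. The gradient of the resulting block converges uniformly to $\exp(x_1A_k)$. A diagonal argument in $\delta$ and in the cell finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(iii)]
Since $J_\la$ is strongly continuous, it suffices to treat a pair arbitrarily close to $(y,R)$, with an arbitrarily small error in the energy. If $\T$ is prescribed, Proposition~\ref{density} lets us assume that $y$ is embedded with type in $\T$. This property is stable under the perturbations below.

We repeatedly use the following correction. If a pair in $\A_0$ is bent on an interval, and its strain is slightly changed in $L^2$ outside that interval, we integrate the new strain from both ends of $I$ and join the two arcs by Lemma~\ref{steer}. The result is a nearby pair in $\A_0$.

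Since $|\bar y|<\ell$, the curve is bent on two disjoint intervals. We smooth the strain on one of them and correct on the other. We can then choose an arbitrarily short interval $J=(a,b)$ on whose closure $\mu\ne0$ and the functions $\mu$ and $\eta=\tau/\mu$ are smooth, with bounds independent of $J$. Fix an open interval $J'\Subset J$. We replace the strain outside $J$ by a step function, cut off $\mu$ and $\eta$ near $\partial J$, and correct on $J'$. Given $\delta>0$, we may therefore assume that:
\begin{itemize}
\item the strain $k$ is piecewise constant on $I\setminus J$;
\item on $J$ it equals $(\mu,\mu\eta)$, where $\mu,\eta\in C^\infty_c(J)$ and $\mu\ne0$ on $\overline{J'}$;
\item $\int_JQ(M-P)<\delta$, where $M=\mu(1,\eta)\otimes(1,\eta)$.
\end{itemize}

We join the blocks of Lemma~\ref{const} on $[0,a]$, starting from the boundary condition at $0$, and on $[b,\ell]$, starting from the one at $\ell$. The positions and frames so obtained at $a$ and $b$ converge to those of $(y,R)$. By Lemma~\ref{steer} they are connected by a unit speed ribbon curve on $J$ with strain $k+\dot k_\e$, where $\dot k_\e\to0$ in a finite dimensional subspace of $C_c^\infty(J';\R^2)$. As $\mu\ne0$ on $\overline{J'}$, this strain has the form $(\mu_\e,\mu_\e\eta_\e)$ with $(\mu_\e,\eta_\e)\to(\mu,\eta)$ in $C^\infty$. Lemma~\ref{ruled} provides the missing block. We obtain smooth maps $u_\e\in\A_\e$ such that
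$$
Du_\e-R\to0\text{ uniformly},\qquad\limsup_{\e\to0}E_\e(u_\e)\le J_\la(y,R)+\delta .
$$

Suppose finally that $\T$ is prescribed. The extension \eqref{per} of $u_\e$ is defined on a convex set, and its gradient is uniformly close to a constant linear isometry on portions of some fixed length. So it is injective on these portions. Points farther apart along $\TT$ have different images for small $\e$, since $u_\e-y\to0$ uniformly and $y$ is embedded. Thus $u_\e$ is embedded. Its centerline, framed by $\partial_2u_\e$, converges to $(y,d_2)$ in $C^1\times C^0$. Hence $u_\e\in\A_\e(\T)$ for small $\e$.
\end{proof}

\section{The range of validity of the Sadowsky functional}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Choose $\beta>0$ so small that the quadratic form $Q-\beta\det$ is nonnegative, hence convex. Consider a convex combination $M=\sum\theta_iM_i$ with $\det M_i=0$ and $Me_1=(0,\tau)$. Since $\det M=-\tau^2$,
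$$
\sum_i\theta_iQ(M_i)\ge Q(M)-\beta\det M\ge Q_0(0,\tau)+\beta\tau^2 .
$$
Thus $Q_\infty(0,\tau)\ge Q_0(0,\tau)+\beta\tau^2$, whereas \eqref{upper} gives $Q_\la(0,\tau)\le Q_0(0,\tau)+C\la^2\tau^4$. So $Q_\la(0,\tau)<Q_\infty(0,\tau)$ for some small $\tau\ne0$.

Take an element of $\B_0$, embedded if $\T$ is prescribed. Replace its strain by $(0,\tau)$ on a very short interval and restore the boundary conditions elsewhere by Lemma~\ref{steer}. The new pair belongs to $\B_0$. Since $Q_\la\le Q_\infty$ everywhere, it satisfies $J_\la<J_\infty$.
\end{proof}

\end{document}
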